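\documentclass[envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,times}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\pref}{\mathsf{pref}}
\newcommand{\tr}{\mathsf{tree}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\omegaop}{\overline{\omega}}
\newcommand{\lt}[1]{\langle #1\rangle}

\begin{document}

\title{Isomorphism of regular words by recompression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Lohrey and Mathissen that
isomorphism of regular words, and hence of regular linear orders, is decidable
in polynomial time when the input consists of DFAs. The algorithm replaces
monotone runs, constant runs, or densely colored intervals by new letters, until
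both words are finite and written out. It needs neither the block theory of Bloom
and {\'E}sik nor a subroutine for compressed strings. Its only external
ingredient is the uniqueness of dense colorings of the rationals. Short proofs
are also given for the matching $\Ptime$-hardness and for the
$\EXPTIME$-completeness of isomorphism of regular trees given by NFAs.
\end{abstract}

\section{Introduction}

Regular words are among the simplest infinite structures that have a finite
presentation. Such a word is obtained by sorting the language of a DFA
lexicographically and coloring each element according to the final state that
it reaches. With a single color one gets the regular linear orders. Regular
words go back to Courcelle \cite{Cou78}. Heilbrunner \cite{Hei80} showed how to
describe them by expressions built from concatenation, $\omega$-power,
$\omegaop$-power, and shuffle, and Thomas \cite{Tho86} proved that their
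isomorphism problem is decidable. Bloom and {\'E}sik \cite{BlEs05} solved this
problem in polynomial time for expressions. Since an expression can be
exponentially larger than the automaton, they asked whether polynomial time
suffices for DFAs too. Lohrey and Mathissen \cite{LoMa13} proved that it does,
and that the problem is $\Ptime$-complete.

The proof in \cite{LoMa13}, which is the only one we are aware of, runs the
algorithm of Bloom and {\'E}sik on expressions with shared subexpressions. That
algorithm cuts a word into \emph{blocks}, turns each block into a letter, and
repeats. Two properties of blocks make this hard. First, blocks do not behave
well under restriction to intervals: if $\Gamma^\eta$ denotes the rationals
densely colored by $\Gamma$ and $a\in\Gamma$, then $\Gamma^\eta a\Gamma^\eta$ is
one block, but its prefix $\Gamma^\eta a$ has two. This is handled with
several results from \cite{BlEs05}, a confluent rewriting system, and a normal
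form that exposes two blocks at either end of a variable. Second, a block can be
a two-sided infinite word with exponentially long periods. Comparing two blocks
takes Plandowski's equality test for compressed strings \cite{Pla94}, compressed
pattern matching, and a periodicity argument.

We give a proof that needs none of this. The idea is to condense less in each
step. A step contracts only the increasing runs, or only the decreasing runs, or
only the constant runs, or only the intervals that are densely colored by one
fixed set $\Gamma$. We call the contracted intervals \emph{pieces}. Whether two
points belong to a common piece depends only on the interval between them. So
under concatenation nothing can happen except that a last piece fuses with a
first piece. Moreover, pieces have short unique names, so comparing them is
trivial. Finally, one of the relations $<$, $=$, $>$ holds for a third of the
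adjacent letter pairs in any string. This lets us remove the lowest variable of
an expression in logarithmically many steps, while each step increases the size
only additively.

Several of these ideas come from earlier work. Iterated condensation is the
strategy of \cite{BlEs05,LoMa13}, and Kuske \cite{Kus12} formulates it through a
condition on the interval between two points. Replacing runs and short factors
by new letters, after moving the boundary letters out of the variables, is
Je{\.z}'s \emph{recompression} technique for finite strings \cite{Jez15}, which
has a precursor in \cite{MSU97}. Monotone runs are a variant of the known parsing
of strings at local minima, see e.g.\ \cite{CEKNP21}. The translation from
automata to expressions is Heilbrunner's; we include a proof. Our contribution
is a form of recompression that covers infinite powers and shuffles, and the
observation that it decides isomorphism by itself.

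The other main result of \cite{LoMa13} says that isomorphism of regular trees is
$\EXPTIME$-complete if the trees are given by NFAs. The independent
Section~\ref{sec:trees} gives a short proof of this as well. It keeps the gadgets
of Jenner et al.\ \cite{JKMT03} that are used in \cite{LoMa13}, but avoids
infinite Boolean formulas and transducers.

\section{Preliminaries}

Hardness always refers to logspace reductions. Alphabets are finite and are part
of the input.

\subsection{Generalized words}

A \emph{(generalized) word} over $\Sigma$ is a finite or countable linear order
whose points are labelled with letters from $\Sigma$. We write $u\cong v$ if
there is a bijection between $u$ and $v$ that preserves order and labels. Finite
words are called \emph{strings}. An \emph{interval} is a convex set of points,
viewed as a word, and $[x,y]$ is the closed interval from $x$ to $y$. Besides the
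concatenation $uv$ we use the powers $u^\omega=uuu\cdots$ and
$u^{\omegaop}=\cdots uuu$.

We need the following colored version of Cantor's theorem, see \cite{Ros82}.
\emph{For every finite set $\Gamma\neq\emptyset$ there is, up to isomorphism,
exactly one non-empty word over $\Gamma$ in which every letter of $\Gamma$
occurs before each point, after each point, and between any two points.} This
word is denoted by $\Gamma^\eta$. The \emph{shuffle} $[u_1,\ldots,u_k]^\eta$
results from $\{1,\ldots,k\}^\eta$ by replacing each point labelled $j$ with a
\emph{copy} of $u_j$. By uniqueness, the order of the $u_j$ does not matter and
empty $u_j$ can be left out. Also by uniqueness, the part of a shuffle that lies
strictly between two copies is isomorphic to the whole shuffle.

\subsection{Finite automata}

A \emph{partitioned DFA} $\mcA$ is a DFA with a partial transition function and
a linearly ordered input alphabet, in which every final state carries a label
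from an alphabet $\Sigma$. It defines a word $w(\mcA)$ over $\Sigma$. The points
of $w(\mcA)$ are the accepted strings in lexicographic order, where a string
precedes its extensions. Each point has the label of the final state that it
leads to. Words of this form are called \emph{regular}.

A language $L$ with $\varepsilon\in L$ also defines an unordered tree
$(L;\leq_{\pref})$, where $\leq_{\pref}$ is the prefix order. For regular $L$
these are the \emph{regular trees}.

\section{Isomorphism problem for regular words}

\subsection{Upper bound}

Our main goal is a new proof of the following result from \cite{LoMa13}.

\begin{theorem}\label{thm:main}
There is a polynomial time algorithm for the problem below.

\medskip\noindent
INPUT: Partitioned DFAs $\mcA_1$ and $\mcA_2$.

\noindent
QUESTION: Are $w(\mcA_1)$ and $w(\mcA_2)$ isomorphic?
\end{theorem}
Section~\ref{sec:pieces} introduces pieces and the condensation of a word.
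Section~\ref{sec:heil} translates automata into succinct expressions. In
Section~\ref{sec:step} we carry out one condensation on such expressions, and in
Section~\ref{sec:alg} we choose the condensations so that few of them suffice.

\subsection{Pieces and condensations}\label{sec:pieces}

Let $\Sigma=\{1,\ldots,\sigma\}$. A \emph{rule} is either one of the relations
$<$, $=$, $>$ on $\Sigma$ or a non-empty set $\Gamma\subseteq\Sigma$. All notions
in this subsection refer to one fixed rule.

\begin{definition}[pieces]
Let $p$ be a non-empty word.
\begin{enumerate}[(a)]
\item For a rule ${\bowtie}\in\{<,=,>\}$, the word $p$ is a \emph{piece} if all
its closed intervals are finite and $a\bowtie b$ holds whenever a letter $a$ is
immediately followed by a letter $b$ in $p$.
\item For a rule $\Gamma$, the word $p$ is a \emph{piece} if it is a single
letter, or if it is a word over $\Gamma$ in which every letter of $\Gamma$ occurs
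between any two points.
\end{enumerate}
\end{definition}
Up to isomorphism, the pieces are the following words.
\begin{center}
\begin{tabular}{c@{\quad}|@{\quad}l}
rule & pieces\\ \hline
$<$ or $>$ & the strictly increasing (resp., decreasing) non-empty strings\\
$=$ & $a^m$, $a^\omega$, $a^{\omegaop}$, $a^{\omegaop}a^\omega$ \
      ($a\in\Sigma$, $m\geq1$)\\
$\Gamma$ & the single letters, and $a\Gamma^\eta b$ \
      ($a,b\in\Gamma\cup\{\varepsilon\}$)
\end{tabular}
\end{center}
For the last line, remove the endpoints (if any) from a piece with more than one
point and apply Cantor's theorem. No isomorphism type is listed twice for the
same rule. We use these descriptions, with $m$ in binary, as \emph{names} of the
pieces.

Three properties are immediate from the definition. Non-empty intervals of
pieces are pieces. A non-empty word is a piece if all its closed intervals are.
And if $x<y<z$ and both $[x,y]$ and $[y,z]$ are pieces, then so is $[x,z]$.
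Hence, in any word $u$, the condition
\[
 x\sim y \quad\Longleftrightarrow\quad
 [\min(x,y),\max(x,y)] \text{ is a piece}
\]
defines an equivalence relation. Its classes, the \emph{classes of $u$}, are
intervals and pieces, and $u$ is a piece if and only if it has exactly one class.

Since $x\sim y$ depends only on the interval between $x$ and $y$, the classes of
an interval $I$ of $u$ are the non-empty intersections of $I$ with the classes of
$u$. In particular:
\begin{itemize}
\item[($\dagger$)] The classes of $uv$ are those of $u$ and those of $v$, with
one exception. If $u$ has a last class $p$, $v$ has a first class $q$, and $pq$
is a piece, then $p$ and $q$ are united.
\end{itemize}

\begin{lemma}\label{lem:names}
Given the names of pieces $p,q,p_1,\ldots,p_k$, one can decide in polynomial
time which of the words $pq$, $p^\omega$, $p^{\omegaop}$, $[p_1,\ldots,p_k]^\eta$
are pieces, and compute the names of those that are.
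\end{lemma}

\begin{proof}
For a rule $\bowtie$, the word $pq$ is a piece if and only if $p$ has a last
letter $a$, $q$ has a first letter $b$, and $a\bowtie b$. For a rule $\Gamma$, it
is a piece if and only if $p$ and $q$ are words over $\Gamma$, and $p$ has no
last point or $q$ has no first point. By transitivity of $\sim$, each of
$p^\omega$ and $p^{\omegaop}$ is a piece if and only if $pp$ is. The shuffle is a
piece if and only if the rule is a set $\Gamma$ and the letters occurring in
$p_1,\ldots,p_k$ are exactly those of $\Gamma$.

The name of a finite piece $pq$ is found by concatenating strings or adding
exponents. An infinite piece is determined by its set of letters and by its
first and last letter, as far as these exist.
\qed
\end{proof}
For each isomorphism type of pieces $p$ we introduce a new letter $\lt{p}$. The
\emph{condensation} $\con(u)$ is the word whose points are the classes of $u$ in
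their natural order, a class $p$ being labelled $\lt{p}$. (In our application
only finitely many new letters will occur.)

\begin{lemma}\label{lem:con}
We have $u\cong v$ if and only if $\con(u)\cong\con(v)$.
\end{lemma}

\begin{proof}
An isomorphism maps classes onto classes. Conversely, $u$ is recovered from
$\con(u)$ by replacing each letter $\lt{p}$ with $p$.
\qed
\end{proof}

\subsection{Succinct expressions and Heilbrunner's algorithm}\label{sec:heil}

A \emph{system} is a list of variables $X_1,\ldots,X_n$, where each $X_i$ has one
definition of the form
\[
 X_i=s,\qquad X_i=s^\omega,\qquad X_i=s^{\omegaop},\qquad\text{or}\qquad
 X_i=[s_1,\ldots,s_k]^\eta .
\]
Here $k\geq 1$, and $s,s_1,\ldots,s_k$ are non-empty strings over
$\Sigma\cup\{X_1,\ldots,X_{i-1}\}$. These are essentially the succinct expression
systems of \cite{LoMa13}. Every non-empty string $s$ of letters and variables
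evaluates in the obvious way to a non-empty word $\val(s)$.

\begin{lemma}[Heilbrunner \cite{Hei80}]\label{lem:heil}
Given a partitioned DFA $\mcA$ such that $w(\mcA)$ is non-empty, one can compute
in polynomial time a system with a variable whose value is isomorphic to
$w(\mcA)$.
\end{lemma}

\begin{proof}
Remove all states from which no final state is reachable. Let $w_q$ be the
(non-empty) word that $\mcA$ defines if $q$ is made initial. Let $\out(q)$ be the
string that consists of the label of $q$, if $q$ is final, followed by the
targets of the transitions leaving $q$, in the order of their input letters. If
we start with $q$ and keep expanding states by $\out$, we get an ordered tree
whose leaves, from left to right, form $w_q$.

We use the states as variables and define them so that $\val(q)\cong w_q$. A
strongly connected component $C$ is treated after all other components that are
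reachable from it. If $C=\{q\}$ and $q$ has no loop, we put $q=\out(q)$.

Otherwise, $\out(q)$ contains a state from $C$ for every $q\in C$. Call the
letters and the states outside $C$ \emph{outer} symbols. For $q\in C$ write
\[
 \out(q)=u_q\,\lambda(q)\cdots=\cdots\rho(q)\,v_q ,
\]
where $\lambda(q),\rho(q)\in C$ and $u_q,v_q$ are strings of outer symbols. Let
\[
 L_q=u_q\,u_{\lambda(q)}\,u_{\lambda^2(q)}\cdots,\qquad
 R_q=\cdots v_{\rho^2(q)}\,v_{\rho(q)}\,v_q .
\]
The sequence $q,\lambda(q),\lambda^2(q),\ldots$ repeats a state within $|C|$
steps. So $L_q=xy^\omega$ for strings $x,y$ of polynomial length. With a new
variable for $y^\omega$ (none if $y$ is empty) we can write $L_q$ as a string,
and likewise $R_q$. A \emph{link} is a factor $p\,y\,p'$ of some $\out(q)$ with
$q,p,p'\in C$, where $y$ is a possibly empty string of outer symbols. Let $D$ be
a new variable for the shuffle of the strings $R_p\,y\,L_{p'}$, taken over all
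links. Empty strings are left out, and $D$ is omitted if none remains. We put
\[
 q=L_q\,D\,R_q\qquad(q\in C).
\]

To see that this is correct, build the tree for $q$ by expanding only the states
from $C$. Its leaves are outer symbols, and we have to show that they spell
$L_qDR_q$. Every inner node has an inner child. So there is a leftmost and a
rightmost infinite path from each inner node. The leaves to the left of the
leftmost path from the root spell $L_q$, and those to the right of the rightmost
path spell $R_q$. A \emph{gap} is a pair $(z,z')$ of inner siblings such that
$z'$ is the next inner sibling to the right of $z$. It is an occurrence of a link
$p\,y\,p'$. The \emph{segment} of the gap consists of the leaves between the
rightmost path from $z$ and the leftmost path from $z'$. It spells
$R_p\,y\,L_{p'}$.

Every leaf belongs to $L_q$, to $R_q$, or to a segment. This is clear for a leaf
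with inner siblings on both sides. If a leaf is to the left of all its inner
siblings, start at its parent and move up as long as the current node is a
leftmost inner child. Either we reach the root, and the leaf belongs to $L_q$, or
we reach the right member of a gap, and the leaf belongs to the segment of this
gap. The remaining case is symmetric.

Order the gaps from left to right, placing $(z,z')$ after everything in the
subtree of $z$ and before everything in the subtree of $z'$. The segments are
disjoint and appear in this order between $L_q$ and $R_q$. Each gap has a whole
subtree with an inner root on either side. There is also such a subtree between
any two gaps $(z_1,z_1')<(z_2,z_2')$: take the subtree of $z_2$ if the second gap
lies inside the subtree of $z_1'$, and the subtree of $z_1'$ otherwise. Since $C$
is strongly connected, each such subtree contains occurrences of all links. So if
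there are $k\geq1$ links, then the gaps, labelled with their links, form
$\{1,\ldots,k\}^\eta$, and the segments together spell $D$. If there is no link,
then there is no gap.
\qed
\end{proof}

\subsection{Condensing a succinct expression}\label{sec:step}

An \emph{instance} is a system together with two non-empty strings $t_1,t_2$ of
letters and variables, the \emph{targets}. It is \emph{positive} if
$\val(t_1)\cong\val(t_2)$. Its \emph{size} is the total length of the targets and
of all strings in the definitions. We always number the letters that occur as
$1,\ldots,\sigma$, so that $\sigma$ is at most the size.

\begin{lemma}\label{lem:step}
Given a rule and an instance of size $S$ with $V$ occurrences of variables in its
strings, one can compute in polynomial time an instance of size at most $S+2V$,
with at most $V$ such occurrences, which is positive if and only if the given one
is.
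\end{lemma}

\begin{proof}
We go through the variables in order, and either delete a variable or give it a
new definition over the new letters $\lt{p}$. Let $\val$ refer to the old system
and $\val'$ to the new one. A string $e$ of new letters and redefined variables
\emph{represents} a non-empty word $u$ if
\begin{itemize}
\item $\val'(e)\cong\con(u)$, and
\item $e$ begins with a letter if $u$ has a first class, and ends with a letter
if $u$ has a last class.
\end{itemize}
In this case, $u$ is a piece if and only if $e$ is a single letter.

Let $e*f$ be the concatenation $ef$, with one exception. If $e$ ends with
$\lt{p}$, $f$ begins with $\lt{q}$, and $pq$ is a piece, then these two letters
are \emph{fused} into $\lt{pq}$. By ($\dagger$), if $e$ represents $u$ and $f$
represents $v$, then $e*f$ represents $uv$.

For each old symbol $Y$ we compute a string $E(Y)$ that represents $\val(Y)$ and
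contains at most two letters and at most one variable. For a letter $a$ let
$E(a)=\lt{a}$. For a string $s=Y_1\cdots Y_m$ of symbols that have been treated,
let $E(s)=E(Y_1)*\cdots*E(Y_m)$, evaluated from left to right. It represents
$\val(s)$. Now let $X$ be the next variable.

\medskip\noindent
{\em Case 1.} $X=s$. Write $E(s)=\alpha f\beta$, where $\alpha$ is the first
symbol of $E(s)$ if that is a letter, and $\beta$ is the last symbol of the rest
if that is a letter. Otherwise $\alpha$ (resp., $\beta$) is empty. If $f$ is
empty, delete $X$ and put $E(X)=\alpha\beta$. If not, redefine $X=f$ and put
$E(X)=\alpha X\beta$.

\medskip\noindent
{\em Case 2.} $X=s^\omega$. Let $u=\val(s)$ and $e=E(s)$.

\smallskip\noindent
{\em Case 2a.} $e=\lt{p}$ and $pp$ is a piece. Then $u^\omega\cong p^\omega$ is a
piece. Delete $X$ and put $E(X)=\lt{p^\omega}$.

\smallskip\noindent
{\em Case 2b.} $e$ begins with a variable. Then $u$ has no first class, so no
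class of $u^\omega$ meets two copies of $u$. Hence
$\con(u^\omega)\cong\con(u)^\omega$, and this word has neither a first nor a last
point. Redefine $X=e^\omega$ and put $E(X)=X$.

\smallskip\noindent
{\em Case 2c.} Otherwise $e=\lt{p}f$. Redefine $X=(f*\lt{p})^\omega$ and put
$E(X)=\lt{p}X$. If $f$ is empty, then $pp$ is not a piece, and every copy of $u$
is a class of $u^\omega$. If $f$ is not empty, then $u$ has at least two classes,
and by ($\dagger$) two classes are united at a border between copies of $u$
exactly if $f*\lt{p}$ fuses their letters. In both cases
$\con(u^\omega)\cong\val'(\lt{p}X)$, and this word has no last point.

\medskip\noindent
{\em Case 3.} $X=s^{\omegaop}$. This is the mirror image of Case~2.

\medskip\noindent
{\em Case 4.} $X=[s_1,\ldots,s_k]^\eta$. If every $E(s_j)$ is a single letter
$\lt{p_j}$ and $p=[p_1,\ldots,p_k]^\eta$ is a piece, delete $X$ and put
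$E(X)=\lt{p}$. Otherwise $\val(X)$ is not a piece. Then no class meets two copies
in the shuffle, because it would contain an interval isomorphic to $\val(X)$.
Hence $\con(\val(X))$ is the shuffle of the words $\con(\val(s_j))$, and it has
neither a first nor a last point. Redefine $X=[E(s_1),\ldots,E(s_k)]^\eta$ and
put $E(X)=X$.

\medskip\noindent
The new targets are $E(t_1)$ and $E(t_2)$. By Lemma~\ref{lem:con}, the new
instance is positive if and only if the old one is.

Each new string arises from its own old string by substituting $E(Y)$ for every
symbol $Y$ and then fusing, moving, or removing letters. This gives the bounds
$S+2V$ and $V$. The operation $*$ is applied at most $S$ times, and every finite
piece that we compute is a letter or the product of two earlier ones. So all
exponents in names are at most $2^S$, and by Lemma~\ref{lem:names} the
construction takes polynomial time. At the end we number the new letters that
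occur as $1,2,\ldots$ and discard their names.
\qed
\end{proof}
We call this construction a \emph{step}. A step introduces no variables and keeps
the order of those that it does not delete.

\begin{example}
Let $a<b$, $X=(ab)^\omega$, and $Y=(ba)^\omega$, with targets $X$ and $aY$. A step
with the rule $<$ redefines both variables as $\lt{ab}^\omega$ and yields
$E(X)=\lt{ab}X$ and $E(Y)=\lt{b}Y$. The targets become $\lt{ab}X$ and $\lt{ab}Y$.
A second step, with the rule $=$, deletes both variables and turns both targets
into the same letter.
\end{example}

\subsection{A polynomial time isomorphism test}\label{sec:alg}

It remains to choose the rules. We look only at the first variable $X$ of the
system, whose definition contains no variables. A \emph{contact} of $X$ is a pair
of consecutive positions in a string of this definition. If $X=s^\omega$ or
$X=s^{\omegaop}$, then the last and the first position of $s$, in this order, form
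one further contact.

\begin{lemma}\label{lem:progress}
Let the first variable $X$ have $\mu$ contacts. One can find in polynomial time a
rule such that the step deletes $X$, or $\mu>0$ and the step leaves $X$ with at
most $2\mu/3$ contacts.
\end{lemma}

\begin{proof}
If $\mu=0$, then $X$ is defined as a single letter or as a shuffle of single
letters. Let the rule be the set $\Gamma$ of these letters. Then $\val(X)$ is a
piece, and $X$ is deleted in Case~1 or Case~4.

If $\mu>0$, choose ${\bowtie}\in\{<,=,>\}$ such that the two letters of at least
$\mu/3$ contacts are related by $\bowtie$. Suppose that $X$ is not deleted. All
pieces that arise while $X$ is treated are finite, so $*$ fuses at exactly these
contacts. (The further contact of a power is treated by $f*\lt{p}$ in Case~2c. If
$f$ is empty there, then this contact is not one of the chosen ones.) The contacts
of the new definition come from distinct old contacts at which nothing was fused.
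There are at most $2\mu/3$ of those.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:main}.}
The case that $w(\mcA_1)$ or $w(\mcA_2)$ is empty is settled by a reachability
test. Otherwise Lemma~\ref{lem:heil} gives an instance, say of size $N$, that is
positive if and only if $w(\mcA_1)\cong w(\mcA_2)$. As long as there is a
variable, we perform a step with the rule from Lemma~\ref{lem:progress}. When no
variable is left, the targets are strings of letters, and we test whether they
are equal. This is correct by Lemma~\ref{lem:step}.

Suppose that the algorithm makes at least $r$ steps. By Lemma~\ref{lem:step},
there are never more than $N$ occurrences of variables, so during the first $r$
steps the size is at most $(2r+1)N$. This also bounds the number of contacts. By
Lemma~\ref{lem:progress}, each of the at most $N$ variables is therefore the
first variable in at most $\log_{3/2}((2r+1)N)+2$ of these steps. Hence
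\[
 r\;\leq\;N\bigl(\log_{3/2}((2r+1)N)+2\bigr),
\]
which forces $r=O(N\log N)$. So the algorithm makes $O(N\log N)$ steps, each of
which takes polynomial time on an instance of size $O(N^2\log N)$.
\qed

\subsection{Lower bound for regular linear orders}

For completeness we add the matching lower bound. As in \cite{LoMa13}, we use
shuffles to simulate a monotone circuit.

\begin{theorem}\label{thm:Phard}
The problem from Theorem~\ref{thm:main} is $\Ptime$-complete, even if all final
states have the same label.
\end{theorem}

\begin{proof}
We reduce from the value problem for monotone circuits of fan-in two, which is
$\Ptime$-complete \cite{Gol77}. For each gate $g$ we define variables $g_1,g_2$
such that $g$ is true if and only if $\val(g_1)\cong\val(g_2)$. For an input gate
let $g_1=a$, and let $g_2=a$ if $g$ is true and $g_2=aa$ if it is false. For a
gate $g$ with inputs $x$ and $y$, take three fresh letters $b,c,d$ and let
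$s_{ij}=b\,x_i\,c\,y_j\,d$. Then $\val(s_{ij})\cong\val(s_{k\ell})$ if and only if
$\val(x_i)\cong\val(x_k)$ and $\val(y_j)\cong\val(y_\ell)$. For an and-gate we can
thus put $g_i=s_{ii}$. For an or-gate we put
\[
 g_1=[s_{11},s_{22}]^\eta,\qquad g_2=[s_{12},s_{21}]^\eta .
\]
If $x$ or $y$ is true, the two shuffles have the same arguments up to
isomorphism. Conversely, the copies in these shuffles are the intervals from a $b$
to the next $d$. So an isomorphism maps a copy of $\val(s_{11})$ onto a copy of
$\val(s_{12})$ or $\val(s_{21})$, and then $y$ or $x$ is true.

Next, number the letters $2,3,\ldots$ and replace letter $m$ by $Z\,o^mZ$, where
$o$ is a new letter and $Z=[o]^\eta$. In the resulting words, the maximal finite
intervals with more than one point are exactly the inserted strings $o^m$. So the
old words can be recovered from the new ones.

Finally, we build a DFA. Its states are the variables and $o$, which is the only
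final state and has no outgoing transitions. If $X=s$, the transitions from $X$
lead, in this order, to the symbols of $s$. If $X=[s_1,\ldots,s_k]^\eta$, they
lead to the symbols of $Xs_1X\cdots s_kX$. The proof of Lemma~\ref{lem:heil} shows
that $w_X\cong\val(X)$. As initial states we take $g_1$ and $g_2$ for the output
gate $g$.
\qed
\end{proof}

\section{Isomorphism problem for regular trees}\label{sec:trees}

We now reprove the main result of \cite{LoMa13} on trees. The upper bound follows
that paper. In the lower bound, nondeterminism serves to detect errors, as in
\cite{StMe73}. An error produces the same subtree on both sides, and this subtree
cancels.

\begin{theorem}\label{thm:trees}
The problem below is $\EXPTIME$-complete, and it remains so if all states are
required to be final.

\medskip\noindent
INPUT: NFAs $\mcA_1$ and $\mcA_2$ that accept the empty string.

\noindent
QUESTION: Are $(L(\mcA_1);\leq_{\pref})$ and $(L(\mcA_2);\leq_{\pref})$
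isomorphic?
\end{theorem}

\begin{proof}
For the upper bound, determinize both automata and take their disjoint union. For
final states $p,q$ let $n(p,q)\in\mathbb{N}\cup\{\infty\}$ be the number of
non-empty paths from $p$ to $q$ without a final state in between. It is
computable in time polynomial in the size of the DFA. A tree node that leads to
$p$ has exactly $n(p,q)$ children that lead to $q$. Start with the trivial
partition of the final states. As long as possible, split a class according to
the values $\sum_{q\in C}n(p,q)$ of its members $p$, where $C$ is a current class.
By induction, states with isomorphic trees are never separated. Conversely, for
two states in the same class of the final partition, an isomorphism is built level
by level, matching the children class by class.

For the lower bound, fix an alternating polynomial space machine $M$ with an
$\EXPTIME$-complete language \cite{CKS81}. We may assume that $M$ has one tape
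with alphabet $\Delta$, where $|\Delta|\geq3$, and no infinite computations. Every
state either halts (accepting or rejecting), or is existential or universal and
has a first and a second transition for each scanned symbol. Fix an input, and let
$M$ use the cells $1,\ldots,m$ on it.

Let $\tr(T_1,\ldots,T_k)$ be the tree whose root has the subtrees
$T_1,\ldots,T_k$. Two such trees are isomorphic if and only if their subtrees form
the same multiset of isomorphism types. Let $F=(\Delta^*;\leq_{\pref})$. For each
reachable configuration $K$ we define trees $T_1(K)$ and $T_2(K)$. If $K$ halts,
then $T_1(K)=\tr()$, and $T_2(K)$ is $\tr()$ if $K$ accepts and $\tr(\tr())$ if it
rejects. Otherwise let $K',K''$ be the successors of $K$, let $U_i=T_i(K')$ and
$V_i=T_i(K'')$, and put $T_i(K)=\tr(G_i,F,\ldots,F)$ with $|\Delta|-1$ copies of
$F$. Here $G_i=\tr(U_i,U_i,V_i)$ if $K$ is universal, and
\[
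 G_1=\tr(\tr(U_1,V_1),\tr(U_2,V_2)),\qquad
 G_2=\tr(\tr(U_1,V_2),\tr(U_2,V_1))
\]
if $K$ is existential, following \cite{JKMT03}.

\medskip\noindent
{\em Claim 1:} $T_1(K)\cong T_2(K)$ if and only if $K$ is accepting.

\medskip\noindent
{\em Proof of Claim 1:} We use induction, starting from the halting
configurations. The copies of $F$ cancel, so we compare $G_1$ with $G_2$. In the
universal case, $V_i$ is the only type of odd multiplicity below the root of
$G_i$. So $G_1\cong G_2$ if and only if $V_1\cong V_2$ and $U_1\cong U_2$. In the
existential case, an isomorphism maps $\tr(U_1,V_1)$ onto $\tr(U_1,V_2)$ or
$\tr(U_2,V_1)$, which gives $V_1\cong V_2$ or $U_1\cong U_2$. Each of these two
conditions in turn implies $G_1\cong G_2$.

\medskip\noindent
We now build an NFA over $\Delta$ in which all states are final. It has a state
$\top$ with a loop for every letter. Its main states are the tuples $(i,q,h,j,d)$,
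where $i\in\{1,2\}$, $q$ is a state of $M$, $h$ is a head position, and $(j,d)$
asserts that cell $j$ contains $d$. Let $S_i(K)$ consist of the $m$ main states
with first component $i$ that describe $K$ correctly.

If $q$ halts, then $(i,q,h,j,d)$ has no transitions, except that for rejecting $q$
and $i=2$ a fixed letter leads to a state without transitions. If $q$ does not
halt, the next letter $b$ is read as a guess of the scanned symbol. If $j=h$ and
$d\neq b$, it leads to $\top$. Otherwise it leads to the root of a private copy of
the finite pattern $G_i$ for $q$. The edges of each pattern are labelled with
letters once and for all, with different letters for siblings. An edge into the
placeholder $U_k$ (resp., $V_k$) is redirected to $(k,q',h',j,d')$. Here $q'$ and
$h'$ are given by the first (resp., second) transition of $M$ for $(q,b)$, and
$d'$ is the symbol written by it if $j=h$, and $d$ otherwise. The edge is omitted
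if $h'\notin\{1,\ldots,m\}$.

\medskip\noindent
{\em Claim 2:} The strings accepted from $S_i(K)$ form the tree $T_i(K)$.

\medskip\noindent
{\em Proof of Claim 2:} This is clear if $K$ halts. Otherwise, each of the
$|\Delta|-1$ wrong guesses leads to a set that contains $\top$, and hence to a
copy of $F$. After the correct guess, all $m$ runs move through the pattern $G_i$
in lockstep. They reach $S_k(K')$ at $U_k$ and $S_k(K'')$ at $V_k$. The claim
follows by induction.

\medskip\noindent
Let $K_0$ be the initial configuration. We obtain $\mcA_i$ by adding a new initial
and final state that has all outgoing transitions of the states in $S_i(K_0)$. The
construction needs only logarithmic space. By the two claims, the trees of
$\mcA_1$ and $\mcA_2$ are isomorphic if and only if $M$ accepts its input.
\qed
\end{proof}

\section{Conclusion and open problems}

Isomorphism of regular words can be decided by iterating one local operation, and
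the analysis comes down to counting adjacent letters. Since every instance is a
valid input for the algorithm of Section~\ref{sec:alg}, we also obtain the
polynomial time bound of \cite{LoMa13} for succinct expressions. Plandowski's
theorem \cite{Pla94} is the special case in which all definitions are
concatenations.

We have not tried to optimize the running time. For finite strings, recompression
works on all variables at once and is much faster \cite{Jez15}; we do not know how
far this carries over to powers and shuffles. Our method also does not close the
gap left in \cite{LoMa13} for lexicographic orders given by NFAs, where
isomorphism is $\PSPACE$-hard and belongs to $\EXPTIME$.

\end{document}
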